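\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}_{\ge 0}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Pre}{\mathrm{Pre}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{The Maximal Decidable Polynomial Extension\\ of Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which polynomial guards, updates and flows can be added to
timed automata without losing decidability of reachability. An extension
is decidable exactly when each of its relations has a finite union of
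zones as its topological closure and does not extrapolate from large
clock values. This criterion is effective, and it yields a unique maximal
decidable extension. That extension admits arbitrary polynomial
disequalities between clocks, and its reachability problem is
Ackermann-complete. Every extension that fails the criterion is
undecidable with a fixed number of clocks, even one that adds only the
guard $x+y\le1$ or only the guard $x\le\sqrt2$. Finally, if guards may be
negated, then difference constraints are already maximal among all guards
definable in o-minimal structures.
\end{abstract}

\section{Introduction}

The basic theorems on timed automata are proved for a single constraint
language: rational bounds on clocks and on differences of clocks. This
holds for Alur and Dill's decision procedure for
reachability~\cite{AD94}, and for Comon and Jurski's description of the
reachability relation in linear arithmetic~\cite{CJ99}. The proof of the
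latter result by Quaas, Shirmohammadi and Worrell~\cite{QSW17} works with
difference bound matrices throughout, and its authors name extensions of
the model as a direction for further work.

Extensions of the constraint language have been studied one at a time for
thirty years. Sums of clocks, irrational constants, stopwatches, skewed
clocks and most clock updates all lead to undecidability. It has
therefore become folklore that timed automata lie at the edge of what is
decidable. A list of undecidable examples does not prove this, since it
says nothing about the next extension that somebody proposes.

In this paper we locate the edge for all polynomial extensions at once.
The folklore is correct when guards can be negated, and needs a
correction when they cannot. There are three main results.
\begin{itemize}
\item We classify all sets of guards, updates and flows given by
conjunctions of polynomial equations and inequalities. Reachability is
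decidable if and only if each member of the set satisfies two geometric
conditions, which can be checked by an algorithm
(Theorem~\ref{thm:main}). No closure under negation is assumed.

\item We identify the largest decidable class. It consists of timed
automata with guards $g(x)\neq0$, for arbitrary polynomials $g$, and with
updates that interpolate between nearby clocks. Its reachability problem
is Ackermann-complete (Theorem~\ref{thm:diseq}).

\item For guards that come with their negations we go beyond polynomials.
A guard definable in an o-minimal structure, with any real constants,
preserves decidability only if it is a Boolean combination of rational
difference constraints (Theorem~\ref{thm:omin}). This gives a converse to
the theorem of Comon and Jurski.
\end{itemize}

The main difficulty in the lower bounds is that a new constraint may be
available from one side only. With the guard $x\le\sqrt2$ an automaton
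cannot force a delay to be close to $\sqrt2$, let alone equal to it. In
fact there are irrational $\alpha$ for which the guard $x\le\alpha$
preserves decidability (Proposition~\ref{prop:transc}), so the proof must
use arithmetic properties of the constraint.

We proceed in three steps. First we examine a generic boundary point of
the new relation and apply Hilbert's irreducibility theorem. This gives
either a one-sided comparison with a weighted average, or a one-sided
comparison with an algebraic irrational $\alpha$. Next we reduce the
second case to the first, by a bounded walk built from a rational matrix
with eigenvalue $\alpha$. Finally we use one-sided averages to simulate
probabilistic automata. For the upper bound, we attach polynomial ideals
to the regions of a finite bisimulation.

\subsection{Related Work}

Alur and Dill~\cite{AD94} showed that addition in guards causes
undecidability. B\'erard and Dufourd~\cite{BD00} proved that guards
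$x+y\sim c$ are decidable with two clocks and undecidable with four, and
Krishna, Latha and Reji~\cite{KLR26} recently proved undecidability with
three. Puri~\cite{Puri99} and Miller~\cite{Miller00} treated irrational
constants, and Henzinger, Kopke, Puri and Varaiya~\cite{HKPV98} treated
stopwatches and skewed clocks. Each of these results concerns a specific
feature and uses equalities or bounds from both sides. Our theorems cover
all these features, but with more clocks.

The closest earlier classification is that of Bouyer, Dufourd, Fleury and
Petit~\cite{BDFP04}, for updates built from $x:\sim c$ and $x:\sim y+c$.
Condition (T2) below extends their frontier for automata with diagonal
guards to arbitrary polynomial relations. We classify only classes that
contain all timed automata with diagonal guards and in which the new
features can be used freely. Diagonal-free updatable
automata~\cite{BDFP04}, initialised rectangular automata~\cite{HKPV98}
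and polynomial interrupt timed automata~\cite{BHPSS15} obtain
decidability by giving up some of this freedom.

Several tools come from earlier work. Storing a number by periodically
resetting a clock is standard~\cite{HKPV98}, and counters are enclosed in
intervals in the robust undecidability proofs of~\cite{HR00}. Guilmant
and Ouaknine~\cite{GO24} simulate probabilistic automata in weighted
timed games. Backward propagation of ideals through disequality guards is
due to M\"uller-Olm and Seidl~\cite{MOS04}, in the setting of polynomial
programs. Ackermannian bounds for such ideal chains appear
in~\cite{BDSW17}.

\subsection{Organisation}

Section~\ref{sec:defs} states the results and Section~\ref{sec:upper}
proves decidability. Sections~\ref{sec:programs}--\ref{sec:extra} prove
undecidability. Section~\ref{sec:limits} shows why the hypotheses of the
classification are needed. Four supporting arguments are given in the
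appendix.

\section{Main Definitions and Results}\label{sec:defs}

\subsection{Timed Automata with Actions}

A \emph{difference constraint} on $\R^n$ has the form $x_i-x_j\sim q$,
where $i\ne j$ lie in $\{0,\dots,n\}$, the symbol $x_0$ stands for $0$,
$q\in\Q$, and ${\sim}\in\{<,\le,=,\ge,>\}$. A \emph{wall} is a hyperplane
$x_i-x_j=q$ with $q\in\Q$. A \emph{zone} is a set defined by a
conjunction of difference constraints. A set is \emph{zonal} if it is a
finite union of zones. We write $\cl(S)$ and $\partial S$ for the closure
and the boundary of $S$.

Guards, updates and flows are instances of one notion. An \emph{action}
with $k$ inputs and $m$ outputs is a set
\[
R\subseteq\{(v,d,w)\in\RP^k\times\RP\times\RP^m: v_1,\dots,v_k\ge d\}.
\]
It is run on $k$ input clocks and $m$ distinct output clocks as follows.
First $d$ time units elapse on all clocks. Then the values $v$ of the
input clocks are read, and the output clocks are overwritten by $w$. Any
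$d$ and $w$ with $(v,d,w)\in R$ may be chosen. An \emph{update} is an
action with $d=0$. A \emph{guard} is an update without outputs, and we
identify it with a subset of $\RP^k$.

\begin{example}\label{ex:actions}
Take one clock $x$ as both input and output. The update $x:=x+1$ is given
by $d=0$ and $w=v+1$. A period during which $x$ is stopped is given by
$w=v-d$. A period during which $x$ has rate $2$ is given by $w=v+d$, and
one during which it drifts by at most one per cent by $|w-v|\le d/100$.
\end{example}

Let $\Gamma$ be a set of actions. A \emph{$\Gamma$-automaton} has finitely
many locations, clocks and edges. Taking an edge consists of checking a
conjunction of difference constraints, then optionally running one action
from $\Gamma$ on specified clocks, and then resetting a specified set of
clocks to $0$. Any amount of time may elapse between edges, although an
extra clock can be used to forbid this. For $\Gamma=\emptyset$ we obtain
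ordinary timed automata, with diagonal guards and rational constants.

For finite $\Gamma$, the problem $\Reach(\Gamma)$ asks, given a
$\Gamma$-automaton and locations $\ell_0,\ell_f$, whether $\ell_f$ can be
reached from $\ell_0$ with all clocks initially zero.

\subsection{Polynomial Actions}

Throughout, \emph{semialgebraic} means definable by a Boolean combination
of polynomial inequalities with rational coefficients. An action is
\emph{polynomial} if it has the form $R=C\cap\{g\ne0\}$, where $C$ is
closed and semialgebraic and $g$ is a rational polynomial. This includes
every conjunction of constraints $p<0$, $p\le0$, $p=0$ and $p\ne0$.
Disjunctions of members of $\Gamma$ are provided by the control graph.
Since $R\subseteq\cl(R)\subseteq C$, we always have
\begin{equation}\label{eq:closure}
R=\cl(R)\cap\{g\neq0\}.
\end{equation}

An action $R$ is \emph{tame} if it satisfies the following conditions.
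\begin{itemize}
\item[(T1)] $\cl(R)$ is zonal.
\item[(T2)] There is $K\in\N$ such that for all $(v,d,w)\in R$ and all
$j$, either $w_j\le d+K$, or
\[ v_i\le w_j\le v_{i'}\le v_i+K\quad\text{for some } i,i'. \]
\end{itemize}
Thus a large output must lie between two nearby inputs. Condition (T2) is
vacuous for guards.

The basic tame actions are the \emph{disequalities} $g(x)\ne0$ and two
kinds of \emph{interpolation}, each with a constant $c\in\N$. The first
assigns to a clock any value in $[0,c]$. The second assigns to a clock
any value in $[x,y]$, where $x,y$ are clocks, and is enabled only if
$0\le y-x\le c$. Copying a clock is a special case. A \emph{disequality
automaton} is an automaton using only these actions, with the polynomials
and constants given as part of the input.

\subsection{The Classification}

\begin{theorem}\label{thm:diseq}
Reachability for disequality automata is decidable and
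Ackermann-complete. The problem $\Reach(\{x\ne y+z\})$ is already
Ackermann-hard.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of polynomial actions. Then $\Reach(\Gamma)$
is decidable if and only if every action in $\Gamma$ is tame. More
precisely:
\begin{enumerate}
\item If all actions in $\Gamma$ are tame, then $\Gamma$-automata can be
effectively simulated by disequality automata.
\item If $R\in\Gamma$ is not tame, then $\Reach(\{R\})$ is undecidable
for a number of clocks that depends only on $R$.
\item It is decidable whether a polynomial action is tame.
\end{enumerate}
\end{theorem}

\begin{example}
Each of the guards $x+y\le1$, $x<2y$, $xy\ge1$ and $x^2\le2$ violates
(T1), as do the three flows of Example~\ref{ex:actions}. The update
$x:=x+1$ and the update that gives $x$ any value below $y$ satisfy (T1)
but violate (T2). Any one of these makes reachability undecidable. In
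contrast, $x+y\ne1$, $x\ne2y$, $xy\ne1$ and $x\neq y^2$ can all be added
together.
\end{example}

An expansion of the real field is \emph{o-minimal} if each of its
definable subsets of $\R$ is a finite union of points and
intervals~\cite{vdD98}. Real parameters are allowed. An example is the
real field with the exponential function.

\begin{theorem}\label{thm:omin}
Fix an o-minimal expansion of the real field.
\begin{enumerate}
\item For a definable guard $P\subseteq\RP^k$, the problem
$\Reach(\{P,\RP^k\setminus P\})$ is decidable if and only if $P$ is
zonal.
\item Let the action $R$ be the graph of a continuous definable function
$(v,d)\mapsto w$ on a closed zone. Then $\Reach(\{R\})$ is decidable if
and only if $R$ is tame.
\end{enumerate}
\end{theorem}

The second item covers, for example, the flow $\dot x=-x$, for which
$w=(v-d)e^{-d}$. The first item has the following consequence.

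\begin{corollary}
Let $P$ be as in Theorem~\ref{thm:omin}. The binary reachability
relations of $\{P,\RP^k\setminus P\}$-automata are effectively definable
in the first-order theory of $(\R,\Z,+,<)$ if and only if $P$ is zonal.
\end{corollary}
\begin{proof}
Sufficiency is the theorem of Comon and Jurski~\cite{CJ99}. Necessity
follows from Theorem~\ref{thm:omin}, since this theory is decidable.
\end{proof}

\section{Disequality Automata}\label{sec:upper}

\subsection{Clusters and Regions}\label{sec:clusters}

Fix a disequality automaton with $n$ clocks. After rescaling time, the
constants in its difference constraints and interpolations are integers
of absolute value at most some integer $K\ge1$. Its disequalities still
have rational coefficients.

Extend a tuple $\nu$ of non-negative reals by two \emph{anchors}, with
values $0$ and $K$. Join two indices if their values differ by at most
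$K$, and call the connected components \emph{clusters}. The \emph{hull}
of a cluster is the smallest interval containing its values. Distinct
hulls are more than $K$ apart, and the lowest cluster contains both
anchors. For an $n$-tuple, every hull has length at most $(n+1)K$.

Write $\nu\simeq\nu'$ if the two tuples have the same clusters in the
same order, and each pair of indices in a common cluster satisfies the
same constraints $x_i-x_j\sim c$, $c\in\Z$, in both. We call the classes
of $\simeq$ \emph{regions}. The definition gives the following facts.
\begin{itemize}
\item[(R1)] There are finitely many regions in each dimension. Each is
defined by linear equations and strict linear inequalities. A difference
constraint with an integer constant in $[-K,K]$ has a constant truth
value on each region.
\item[(R2)] The relation $\simeq$ is preserved by deleting or permuting
entries, and by setting entries to $0$.
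\end{itemize}

\begin{lemma}\label{lem:bisim}
Let $\nu\simeq\nu'$.
\begin{enumerate}
\item For each $s>0$ there is $s'>0$ with $\nu+s\simeq\nu'+s'$.
\item For each $s$ in the hull of a cluster of $\nu$ there is $s'$ with
$(\nu,s)\simeq(\nu',s')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a cluster. The map $\nu_i+c\mapsto\nu'_i+c$, for $i$ in the cluster
and $c\in\Z$, is well defined and increasing. By linear interpolation it
extends to an increasing bijection $\beta$ of $\R$ with
$\beta(t+1)=\beta(t)+1$. Such a map preserves all integer bounds on
differences.

For the second item take $s'=\beta(s)$, where $\beta$ belongs to the
cluster whose hull contains $s$. No hull changes when $s$ and $s'$ are
added.

For the first item use the lowest cluster, so that $\beta(0)=0$, and take
$s'=-\beta(-s)$. The clocks of this cluster and the anchors satisfy the
same integer difference constraints in $\nu+s$ and in $\nu'+s'$. Hence
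they split into clusters in the same way. Every other cluster keeps its
internal differences and stays more than $K$ above everything below it.
\end{proof}

\subsection{Backward Reachability}\label{sec:backward}

Describe a transition from the valuation $\nu$ by a pair $(\nu,s)$. Here
$s$ is a positive delay, or the value chosen by an interpolation, or $0$
for an edge without interpolation. The next valuation is $A(\nu,s)$ for a
linear map $A$. The transition is subject to a condition $g(\nu)\ne0$,
where $g=1$ if there is no disequality.

We divide the transitions into finitely many \emph{pieces}. A delay piece
is a non-empty set
\[ \{(\nu,s):\nu\in r,\ s>0,\ \nu+s\in r'\} \]
with $r,r'$ regions. An edge piece is a region of $(n+1)$-tuples
$(\nu,s)$ on which the edge is enabled, ignoring its disequality. By
(R1), (R2) and Lemma~\ref{lem:bisim}, each piece $Z$ projects \emph{onto}
a region $r$ and is mapped by $A$ into a region $r'$.

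Each piece is defined by linear equations and strict inequalities. If one
of the equations involves $s$, then the fibre of $Z$ over every
$\nu\in r$ is a single point $\sigma(\nu)$, with $\sigma$ affine.
Otherwise every such fibre is a non-empty open interval. For a polynomial
$f\in\Q[x_1,\dots,x_n]$ put
\[ F(\nu,s)=g(\nu)\,f(A(\nu,s)). \]
In the first case let $\Pre_Z(f)=\{F(\nu,\sigma(\nu))\}$. In the second
let $\Pre_Z(f)$ be the set of coefficients of $F$ as a polynomial in $s$.
In both cases, $\nu\in r$ has a transition in $Z$ to a valuation at which
$f\ne0$ if and only if some member of $\Pre_Z(f)$ is non-zero at $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:diseq}]
For a location $\ell$ and a region $r$, let $G^0_{\ell,r}=\{1\}$ if
$\ell=\ell_f$, and $G^0_{\ell,r}=\emptyset$ otherwise. Obtain
$G^{t+1}_{\ell,r}$ from $G^t_{\ell,r}$ by adding $\Pre_Z(f)$ for all
pieces $Z$ leading from $(\ell,r)$ to some $(\ell',r')$ and all
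$f\in G^t_{\ell',r'}$. By induction, a configuration $(\ell,\nu)$ with
$\nu\in r$ reaches $\ell_f$ within $t$ transitions if and only if some
member of $G^t_{\ell,r}$ is non-zero at $\nu$.

This condition depends only on the ideal $I^t_{\ell,r}$ generated by
$G^t_{\ell,r}$. By Hilbert's basis theorem there is a first $t$ with
$I^{t+1}_{\ell,r}=I^t_{\ell,r}$ for all $\ell,r$, and we can find it
using Gr\"obner bases. Every configuration that reaches $\ell_f$ within
$t+1$ transitions then does so within $t$. Hence so does every
configuration that reaches $\ell_f$ at all. It remains to evaluate the
polynomials for the initial configuration. The complexity bounds are
proved in Appendix~\ref{app:complexity}.
\end{proof}

\subsection{Simulating Tame Actions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $R$ be tame, with input clocks $y_1,\dots,y_k$ and with $K$ as in
(T2). We use fresh clocks $t,u_1,\dots,u_m$. When the action starts,
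reset $t$ and give each $u_j$ a value in $[0,K]$. Then let time pass,
allowing each $u_j$ to be reset at any moment. When $t=d$, each $u_j$ can
hold any value in $[0,d+K]$.

The remaining steps take no time. Optionally replace each $u_j$ by a
value between two input clocks at distance at most $K$. At this point $u$
can be any output permitted by (T2). Check that $(y,t,u)\in\cl(R)$, which
is possible by (T1), and that $g(y,t,u)\neq0$. By~\eqref{eq:closure}
these checks say that $(y,t,u)\in R$. Finally copy $u$ to the output
clocks.
\end{proof}

\section{One-Sided Register Programs}\label{sec:programs}

\subsection{Basic Definitions}

Let $\Sc$ be a finite family of subsets of Euclidean spaces. A
\emph{program over $\Sc$} has a finite nondeterministic control and
finitely many registers. The registers are initially zero and range over
an interval $[-B,B]$, where $B\in\N$ is part of the program. An
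instruction does one of the following:
\begin{itemize}
\item it guesses a new value for a register;
\item it asserts a difference constraint on the registers;
\item it asserts $(r_1-r_0,\dots,r_n-r_0)\in S$, for some $S\in\Sc$ and
registers $r_0,\dots,r_n$.
\end{itemize}
Call $\Sc$ \emph{hard} if control-state reachability for programs over
$\Sc$ is undecidable for some fixed number of registers. Negating all
registers turns programs over $\Sc$ into programs over the \emph{mirror
image} $-\Sc=\{-S:S\in\Sc\}$. So $\Sc$ is hard if and only if $-\Sc$ is.
The next lemma is proved in Appendix~\ref{app:wrap}.

\begin{lemma}\label{lem:wrap}
If a finite set $\Gamma$ of actions is hard, then $\Reach(\Gamma)$ is
undecidable for a fixed number of clocks.
\end{lemma}

A set $X\subseteq\R^n$ is \emph{recognisable} over $\Sc$ if for every
$B_0$ there is a subroutine which, given $v\in[-B_0,B_0]^n$ in read-only
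registers, can terminate if and only if $v\in X$. Members of $\Sc$ and
zonal sets are recognisable. Recognisable sets are closed under finite
unions and intersections, under bounded existential quantification, and
under \emph{substitution} of terms $q$ or $x_i+q$, $q\in\Q$, for
variables.

They are also closed under \emph{change of origin}: if $X$ is
recognisable, then so is $\{(o,v):(v_1-o,\dots,v_n-o)\in X\}$. To see
this, add $o$ to all registers of the subroutine. Assertions about $\Sc$
are unaffected. The other assertions and the bounds on the registers
remain difference constraints.

A \emph{box} is a product of bounded open intervals with rational
endpoints. A function $\varphi$ on a box $U$ is \emph{testable} if there
is a recognisable set $X$ with
\[
\{v\in U:\varphi(v)>0\}\subseteq X\subseteq\{v\in U:\varphi(v)\ge0\}.
\]
When $b-a$ is testable, we write $a\lesssim b$ for a call to the
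corresponding subroutine. Its success guarantees $a\le b$, and it can
succeed whenever $a<b$. Testability is preserved by substitution and by
change of origin, on boxes where the result is defined. If $\varphi(v)$
is testable over $\Sc$, then $\varphi(-v)$ is testable over $-\Sc$.

A bounded function $f$ on a box $U$ is an \emph{upper barrier} if
$f(v)-y$ is testable on $U\times J$ for every one-dimensional box $J$. It
suffices to have one such $J$ containing $f(U)$, since we can guess
$y'\in J$ with $y\le y'\lesssim f(v)$. \emph{Lower barriers} are defined
in the same way using $y-f(v)$. A \emph{barrier} is one of either kind,
and a \emph{two-sided barrier} is one of both kinds. Passing to the
mirror image and replacing $f(v)$ by $-f(-v)$ exchanges the two kinds.

We allow $U$ to have dimension zero, so constants can be barriers. Every
rational constant is a two-sided barrier. If a constant $\alpha$ is a
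lower barrier, then $-\alpha$ is an upper barrier by change of origin.

\subsection{Averages}

We use the undecidability of emptiness for probabilistic automata of
fixed dimension~\cite{BC03,Rote24}. Precisely, there is $s\in\N$ for
which the following problem is undecidable. The input consists of
finitely many stochastic $s\times s$ matrices, a probability row vector
$\pi$, a vector $\eta\in[0,1]^s$ and a threshold $\theta$, all rational.
The question is whether $\pi M\eta>\theta$ for some product $M$ of the
given matrices.

\begin{proposition}\label{prop:average}
Suppose that $\lambda a+(1-\lambda)b-z$ is testable on
$(-\varepsilon,\varepsilon)^3$ for some real $\lambda\in(0,1)$ and some
rational $\varepsilon>0$. Then $\Sc$ is hard.
\end{proposition}
\begin{proof}
All values guessed below lie in $(-\varepsilon,\varepsilon)$.

We first remove the bias $\lambda$, as in von Neumann's simulation of a
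fair coin~\cite{vN51}. Given $a,b,z$, guess $u,u'$ and assert
\begin{gather*}
u\lesssim\lambda z+(1-\lambda)a,\qquad
u'\lesssim\lambda b+(1-\lambda)z,\\
z\lesssim\lambda u+(1-\lambda)u'.
\end{gather*}
With $\kappa=\lambda(1-\lambda)$, success gives
$z\le\kappa(a+b)+(1-2\kappa)z$, that is, $z\le(a+b)/2$. If $z<(a+b)/2$,
then choosing $u,u'$ slightly below their bounds makes all three
inequalities strict. So we have implemented $z\lesssim(a+b)/2$.

Next let $\mu=m/D\in[0,1]$ be rational. Guess in turn the terms of a
sequence $z_0=b,z_1,\dots,z_D=a$, asserting $z\le z_m$ and
\[ z_i\lesssim(z_{i-1}+z_{i+1})/2\qquad(0<i<D). \]
A convex sequence lies below its chord, so success gives
$z\le\mu a+(1-\mu)b$. If this inequality is strict, then the choice
$z_i=b+(a-b)i/D-\xi\, i(D-i)$ succeeds for small $\xi>0$. Only three
terms are stored at a time. By nesting this construction we implement
$z\lesssim\sum_{i=1}^s p_ia_i$ for every rational probability vector $p$,
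with a number of registers independent of $p$.

Now take a probabilistic automaton and a rational
$\delta\in(0,\varepsilon)$. The program starts with $v=\delta\eta$. It
repeatedly chooses one of the matrices $M_i$ and replaces $v$ by a vector
$v'$ with $v'\lesssim M_iv$ in each coordinate. It ends by guessing $z$
with $\delta\theta<z\lesssim\pi v$. The matrices are non-negative, so
$v\le\delta M\eta$ always holds, where $M$ is the product chosen so far.
Thus termination implies $\pi M\eta>\theta$. Conversely, suppose that
$\pi M\eta>\theta$. The exact intermediate vectors lie in $[0,\delta]^s$,
and the program terminates by losing a sufficiently small positive amount
at each step.
\end{proof}

\subsection{Irrational Constants}

We now obtain an average from constant bounds alone. The idea is to walk
inside a hyperplane, using steps whose errors all point to the same side
of it.

\begin{lemma}\label{lem:walk}
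Let $n\ge2$, and let $\lambda,\rho\in\R^n$ have positive entries, those
of $\rho$ being linearly independent over $\Q$. Let $s_1,\dots,s_n$ span
the hyperplane $\lambda^\perp$ and satisfy $\sum_i\rho_is_i=0$. If every
entry of every $s_i$ is an upper barrier, then $\Sc$ is hard.
\end{lemma}
\begin{proof}
Normalise $\lambda$ so that its entries sum to $1$. We use the supremum
norm, and show that $-\lambda\cdot v$ is testable on $(-1,1)^n$. The
subroutine keeps a vector $r$ of registers, initially zero, with range
bound at least $3+\sum_i\|s_i\|$. It repeatedly chooses $i$ and replaces
$r$ by some $r'$ with $r'-r\lesssim s_i$ in each coordinate. It ends by
asserting $v\le r$. Since $\lambda\cdot r$ never increases, termination
implies $\lambda\cdot v\le0$.

Suppose that $\lambda\cdot v<0$. The point
$v^*=v-(\lambda\cdot v)(1,\dots,1)$ lies in $\lambda^\perp$, exceeds $v$
in every coordinate, and has norm less than $2$. Write
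$v^*=\sum_ia_is_i$. Then $v^*=\sum_i(a_i+t\rho_i)s_i$ for every real $t$.
By Kronecker's approximation theorem, $a+t\rho$ is arbitrarily close to
$\Z^n$ for arbitrarily large $t$. Hence there is $N\in\N^n$ such that
$\sum_iN_is_i$ also exceeds $v$ in every coordinate and has norm less
than $2$.

Follow $\lfloor\tau N\rfloor$ as $\tau$ goes from $0$ to $1$, raising one
coordinate at a time. This path from $0$ to $N$ stays within distance $1$
of the line segment joining them. The corresponding partial sums of the
$s_i$ therefore have norm at most $2+\sum_i\|s_i\|$. The subroutine can
take these steps with small positive losses and then terminate.

By change of origin, $o-\lambda\cdot v$ is testable near $0$. Identify
$v_2,\dots,v_n$, pass to the mirror image, and apply
Proposition~\ref{prop:average}.
\end{proof}

\begin{example}
If $\sqrt2$ is an upper barrier, take $s_1=(\sqrt2,-1)$ and
$s_2=(-2,\sqrt2)$, with $\lambda=(1,\sqrt2)$ and $\rho=(\sqrt2,1)$. The
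two steps point in opposite directions along the line $\lambda^\perp$,
although $\sqrt2$ occurs in both with a positive sign.
\end{example}

\begin{proposition}\label{prop:constant}
Let $\alpha$ be irrational. Then $\Sc$ is hard if
\begin{enumerate}
\item $\alpha$ is algebraic and is a barrier, or
\item $\alpha$ is a two-sided barrier.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Replacing $\alpha$ by $-\alpha$ if necessary, assume that it is an
upper barrier. Let $M_0$ be the companion matrix of its minimal
polynomial, of degree $n\ge2$. The eigenvalue $\alpha$ is simple, so it
has left and right eigenvectors $\lambda_0,\rho_0$ with
$\lambda_0\cdot\rho_0>0$.

Choose affinely independent $h_1,\dots,h_n\in\lambda_0^\perp$ with sum
zero, and let $E$ be the matrix with columns $\rho_0+h_i$. Then $E$ is
invertible, and both $\lambda=E^{\mathsf T}\lambda_0$ and
$\rho=E^{-1}\rho_0$ have positive entries. These are open conditions, so
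we may perturb $E$ to a rational matrix. Now $M=E^{-1}M_0E$ is rational,
and $\lambda,\rho$ are positive left and right eigenvectors of $M$ for
$\alpha$.

The rational vectors orthogonal to $\rho$ form a proper
$M^{\mathsf T}$-invariant subspace of $\Q^n$. The characteristic
polynomial of $M$ is irreducible, so this subspace is zero. Thus the
entries of $\rho$ are independent over $\Q$. Let $s_1,\dots,s_n$ be the
columns of $\alpha I-M$. They span $\lambda^\perp$ and satisfy
$\sum_i\rho_is_i=0$. Their entries lie in $\Q\cup(\alpha+\Q)$, and so are
upper barriers. Lemma~\ref{lem:walk} applies.

2) Both $\alpha$ and $-\alpha$ are upper barriers. Choose rationals
$q<\alpha<q'$. Apply Lemma~\ref{lem:walk} with $\lambda=(1,1)$,
$\rho=(q'-\alpha,\alpha-q)$, $s_1=(\alpha-q)(1,-1)$ and
$s_2=(\alpha-q')(1,-1)$.
\end{proof}

\section{From Boundaries to Barriers}\label{sec:boundary}

In the first subsection, \emph{definable} may be read throughout either
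as semialgebraic or as definable in a fixed o-minimal expansion of the
real field. We use $C^1$ cell decomposition and the standard properties
of dimension~\cite{vdD98}. A function of $v$ is \emph{trivial} if it has
the form $q$ or $v_i+q$ with $q\in\Q$.

\subsection{Extracting a Barrier}

The following lemma is proved in Appendix~\ref{app:generic}.

\begin{lemma}\label{lem:generic}
Let $X,S\subseteq\R^n$ be definable. Suppose that $X$ has empty interior
and is not covered by finitely many walls. After permuting coordinates,
there are $k<n$, a box $U=U_1\times U_2\subseteq\R^k\times\R^{n-k}$ and a
definable $C^1$ map $f:U_1\to U_2$ such that:
\begin{enumerate}
\item $X\cap U$ is the graph of $f$, and no component of $f$ is trivial;
\item $X\cap U$ is contained in $S$ or disjoint from $S$;
\item if $k=n-1$, then each of the two connected components of
$U\setminus X$ is contained in $S$ or disjoint from $S$.
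\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:barrier}
Let $S\subseteq\R^n$ be definable and recognisable.
\begin{itemize}
\item[(a)] If $\cl(S)$ is not zonal, then there is a non-trivial
definable $C^1$ barrier.
\item[(b)] If $S$ is not zonal and $\R^n\setminus S$ is recognisable,
then there is a non-trivial definable $C^1$ two-sided barrier.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. Put $C=\cl(S)$ in
(a) and $C=S$ in (b). The set $X=\partial C$ has empty interior.

Suppose first that $X$ is covered by walls $H_1,\dots,H_p$. The connected
components of the complement of these walls are zones, each contained in
$C$ or disjoint from $C$. In (b), $S$ is the union of some of these zones
and the sets $S\cap H_i$. In (a), $\cl(S)$ is the union of the closures
of some of these zones and the sets $\cl(S\cap H_i)$. So for some $i$ the
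set $S\cap H_i$, respectively its closure, is not zonal. Identify $H_i$
with $\R^{n-1}$ by deleting a coordinate. This preserves zonality in both
directions, and recognisability is preserved by substitution. The
induction hypothesis applies.

Otherwise take $U$ and $f$ from Lemma~\ref{lem:generic}. Each component
of $U\setminus X$ is contained in $C$ or disjoint from $C$. There is one
component if $k<n-1$, and there are two if $k=n-1$.

Suppose that $U\setminus X$ lies wholly inside or wholly outside $C$. In
(a) it lies outside, since otherwise $U\subseteq C$ and $U$ would contain
no boundary point. Then $S\cap U$ is a non-empty subset of $X\cap U$, so
the two are equal. In (b), $X\cap U$ lies on the opposite side of $S$
from the rest of $U$, so it equals $S\cap U$ or $U\setminus S$. In either
case the graph of $f$ is recognisable, and the first component of $f$ is
a two-sided barrier.

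In the remaining case $k=n-1$ and exactly one component lies in $C$. The
set $S$ meets this component and hence contains it, while $S$ misses the
other component. So $S\cap U$ shows that $f$ is a barrier. In (b), the
set $U\setminus S$ shows that $f$ is also a barrier of the other kind.
\end{proof}

\begin{lemma}\label{lem:onevar}
From a non-trivial $C^1$ barrier $f$ one obtains by substitution either
an irrational constant or a function $h$ on an interval whose derivative
is never $0$ or $1$. The result is a barrier of the same kind or kinds as
$f$.
\end{lemma}
\begin{proof}
We are done if $f$ is irrational at a rational point, so assume that it
is not. Then $\nabla f$ is not constantly $0$ or constantly a unit vector
$e_i$, as $f$ would be trivial. The domain is connected and $\nabla f$ is
continuous, so $\nabla f(q)\notin\{0,e_1,e_2,\dots\}$ at some rational
point $q$. If some $\partial_if(q)$ is neither $0$ nor $1$, put $e=e_i$.
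Otherwise $\partial_if(q)=\partial_jf(q)=1$ for some $i\ne j$, and we put
$e=e_i+e_j$. Take $h(t)=f(q+te)$ for $t$ near $0$.
\end{proof}

\subsection{The Semialgebraic Case}

We need Hilbert's irreducibility theorem in the following
form~\cite[Ch.~9]{Lang83}. If $F\in\Q[T,Y]$ is irreducible and has
positive degree in $Y$, then the rationals $t$ for which $F(t,Y)$ is
irreducible over $\Q$ and of the same degree in $Y$ are dense in $\R$.

\begin{proposition}\label{prop:semialg}
If some recognisable semialgebraic set has a closure that is not zonal,
then $\Sc$ is hard.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:constant}, we may assume that no algebraic
irrational is a barrier. Apply Proposition~\ref{prop:barrier}(a) and
Lemma~\ref{lem:onevar}, and pass to the mirror image if necessary.
Semialgebraic constants are algebraic, so we obtain a semialgebraic upper
barrier $h$ on an interval $I$, with $h'$ never $0$ or $1$.

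Both $h(t)$ and $h(t)-t$ are strictly monotone. For $t_0\in I$ we claim:
\begin{enumerate}
\item if $t_0$ is rational, then so is $h(t_0)$;
\item if $h(t_0)$ is rational, then so is $t_0$;
\item if $h(t_0)-t_0$ is rational, then so is $t_0$.
\end{enumerate}
In each case the number in the conclusion is algebraic, so it suffices to
show that it is a barrier. In the first case, substitute $t_0$ into $h$.
In the other two, let $q$ be the given rational. The assertion
$q\lesssim h(t)$, respectively $t+q\lesssim h(t)$, shows that $t-t_0$ or
$t_0-t$ is testable on $I$.

After shrinking $I$, there is an irreducible $F\in\Q[T,Y]$ with
$F(t,h(t))=0$ on $I$. It involves both variables. Hilbert's theorem and
the first claim give $\deg_YF=1$. With the variables exchanged, the
second claim gives $\deg_TF=1$. So $F=aTY+bT+cY+e$. The polynomial
$F(T,T+Z)$ is also irreducible, and by the third claim it has degree $1$
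in $T$. Hence $a=0$. Thus $h$ is affine with rational coefficients, and
its slope $\kappa$ is neither $0$ nor $1$.

By rational translations and change of origin, the function
$\kappa t+(1-\kappa)o-y$ is testable near $0$. Its three coefficients are
non-zero and sum to zero. After passing to the mirror image if necessary,
two of them are positive. Divide by the absolute value of the third and
apply Proposition~\ref{prop:average}.
\end{proof}

Take $\Sc=\{R\}$ and apply Lemma~\ref{lem:wrap}. This proves
Theorem~\ref{thm:main}(2) for actions that violate (T1). The argument
applies to all semialgebraic actions, polynomial or not.

\subsection{The O-Minimal Case}

\begin{proposition}\label{prop:omin}
If a set definable in an o-minimal expansion of the real field is not
zonal, and both it and its complement are recognisable, then $\Sc$ is
hard.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:barrier}(b), Lemma~\ref{lem:onevar} and
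Proposition~\ref{prop:constant}(2), we may assume that there is a
two-sided barrier $h$ on an interval, with $h'$ never $0$ or $1$.

We turn $h$ into a contraction. If $h'<0$, replace $h$ by $t+h(-t)$. This
has derivative greater than $1$, and it is a two-sided barrier by change
of origin to $t$. Since $h(t)-t$ is strictly monotone, we can add a
rational constant to $h$ so that it has a fixed point $t^*$. If $h'>1$,
replace $h$ by its inverse near $t^*$, which is again a two-sided
barrier. We now have $0<h'<1$ on a box $I$ containing $t^*$, and so
$h(I)\subseteq I$.

Choose a rational $t_0\in I$ above $t^*$ and put $t_{c+1}=h(t_c)$. This
sequence is strictly decreasing. Fix a rational $q\in(t_1,t_0)$. We
simulate a two-counter machine, representing the counter value $c$ by
registers $l,u\in I$ with $l\le t_c\le u$. Initially $l=u=t_0$.
\begin{itemize}
\item To test $c=0$, assert $l>q$. To test $c>0$, assert $u<q$.
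\item To increment, guess new values $l',u'\in I$ with $l'\lesssim h(l)$
and $h(u)\lesssim u'$.
\item To decrement, test $c>0$ and guess new values $l',u'\in I$ with
$h(l')\lesssim l$ and $u\lesssim h(u')$.
\end{itemize}
As $h$ is strictly increasing, these steps preserve $l\le t_c\le u$, and
every successful test is correct. Conversely, $h$ and $h^{-1}$ are
continuous. So any finite computation can be followed with $l$ and $u$ as
close to $t_c$ as we wish, and then all its tests succeed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omin}]
A zonal guard and its complement can be expressed in an ordinary timed
automaton. For other guards apply Proposition~\ref{prop:omin} and
Lemma~\ref{lem:wrap}.

In the second item $R$ is closed. If it is zonal, then it is polynomial
and Theorem~\ref{thm:main} applies. Otherwise it is not tame. A point
$(v,d,w)$ lies outside $R$ if and only if $(v,d)$ lies outside the
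domain, or $(v,d,w')\in R$ for some $w'\ne w$. By continuity, $w'$ is
bounded when $(v,d)$ is. So the complement of $R$ is recognisable over
$\{R\}$, and Proposition~\ref{prop:omin} and Lemma~\ref{lem:wrap} apply
again.
\end{proof}

\section{Extrapolation}\label{sec:extra}

The next proposition completes the proof of Theorem~\ref{thm:main}(2).
Part (3) of that theorem is proved in Appendix~\ref{app:decide}.

\begin{proposition}
If a polynomial action $R$ satisfies {\rm(T1)} but not {\rm(T2)}, then
$\Reach(\{R\})$ is undecidable for a fixed number of clocks.
\end{proposition}
\begin{proof}
Let the integer $K\ge1$ bound the absolute values of the constants in a
description of $\cl(R)$ by difference constraints. We use the clusters of
Section~\ref{sec:clusters}. For tuples $(v,d,w)$, their hulls have length
at most $L=(k+m+2)K$.

Since (T2) fails, there are $p=(v,d,w)\in R$ and $j$ such that $w_j>d+L$
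and $w_j$ lies in no interval $[v_i,v_{i'}]$ of length at most $L$. These
conditions and $g\ne0$ are open, and rational points are dense in the
zonal set $\cl(R)$. By~\eqref{eq:closure} we may take $p$ rational.

Let $G_1,\dots,G_s$ be the clusters of $p$ above the cluster of $d$, in
increasing order. One of them, say $G_e$, contains $w_j$. The inputs in
$G_e$ are all strictly below $w_j$ or all strictly above it. Hence there
are a non-zero rational $u$ and an integer $D\ge1$ such that each of them
has the form
\[ v_i=w_j-n_iu,\qquad n_i\in\{1,\dots,D\}. \]
For $t\in\R^s$, obtain $p(t)$ from $p$ by adding $t_c$ to all entries of
$G_c$, for each $c$. If $0\le t_1\le\dots\le t_s$, then no gap between
clusters shrinks, so $p(t)\in\cl(R)$. If also $g(p(t))\ne0$, then
$p(t)\in R$. The polynomial $g(p(t))$ is non-zero, since $g(p)\ne0$.

A \emph{pointer} is a list of $D$ clocks with values
$P,P-u,\dots,P-(D-1)u$. The first clock is its \emph{head}. Our automaton
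begins with the following set-up, for $c=s,\dots,1$ in turn. If $c\ne e$,
it resets a group of clocks at fixed intervals, so that their differences
are those of the inputs in $G_c$. If $c=e$, it creates four identical
pointers in the same way. In either case it then waits for an arbitrary
time $\tau_c$.

To \emph{advance} a pointer, the automaton runs $R$ with fresh output
clocks and the following inputs.
\begin{itemize}
\item For $v_i$ in the cluster of $d$, it uses a fresh clock that is
reset $v_i-d$ time units before the action starts.
\item For $v_i$ in $G_c$ with $c\ne e$, it uses the stored clock.
\item For $v_i$ in $G_e$, it uses the clock of the pointer whose value is
$P-(n_i-1)u$.
\end{itemize}
These cases are exhaustive because $v_i\ge d$. The automaton then checks
that the $j$-th output minus the head equals $u$. That output becomes the
new head, and the last clock of the list is released. The finite control
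records this renaming.

A counter is represented by two pointers with heads $P$ and $P'$, and has
value $(P-P')/u$. Advancing the first pointer increments it, and
advancing the second decrements it. Zero tests are difference
constraints. So we can simulate a two-counter machine, and by the check
after each advance every run of the automaton is a correct simulation.

Conversely, suppose that the machine halts. Fix a schedule for the part
of the run after the set-up, independent of $\tau$, in which each use of
$R$ lasts exactly $d$. The $a$-th advance succeeds if $p(t^a)\in R$,
where
\[ t^a_c=\tau_1+\dots+\tau_c+\gamma_{a,c} \]
and the constants $\gamma_{a,c}$ do not depend on $\tau$. (If $c\neq e$
and $G_c$ contains no input, take $\gamma_{a,c}=0$.) There are finitely
many advances. So $0\le t^a_1\le\dots\le t^a_s$ holds for all $a$ once
every $\tau_c$ is large. Each $g(p(t^a))$ is a non-zero polynomial in
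$\tau$, and we can choose large $\tau_1,\dots,\tau_s$ at which none of
them vanishes. With this choice the simulation reaches the halting state.
\end{proof}

\section{Limits of the Classification}\label{sec:limits}

Theorem~\ref{thm:omin} allows arbitrary real constants, whereas
Theorem~\ref{thm:main} allows only algebraic ones. The latter restriction
cannot be dropped.

\begin{proposition}\label{prop:transc}
There is a computable irrational $\alpha$ such that
$\Reach(\{x\le\alpha\})$ is decidable.
\end{proposition}
\begin{proof}
Enumerate the instances $\mathcal A_1,\mathcal A_2,\dots$, treating
$\alpha$ as a symbol, and the rationals $q_1,q_2,\dots$. We compute
nested closed intervals, starting from $J_0=[0,1]$. Let $J_{n-1}=[a,b]$
have midpoint $c$, and decide the ordinary instance $\mathcal A_n$ with
$\alpha=c$. By monotonicity, a positive answer holds for all
$\alpha\in[c,b]$, and a negative answer holds for all $\alpha\in[a,c]$.
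Let $J_n$ be a non-degenerate closed subinterval of the relevant half
that has rational endpoints and omits $q_n$. The common point $\alpha$ of
the $J_n$ is computable and irrational, and stage $n$ gives the answer
for $\mathcal A_n$.
\end{proof}

One might also hope to treat all semialgebraic guards, including
disjunctions whose disjuncts are not separately available. An effective
classification of these would decide Hilbert's tenth problem over $\Q$.

\begin{proposition}
For $p\in\Z[u_1,\dots,u_k]$, let $P$ be the guard
$p(u)\ne0\vee x+y\le1$. Then $\Reach(\{P\})$ is undecidable if and only
if $p$ has a non-negative rational zero.
\end{proposition}
\begin{proof}
If there is such a zero, then substituting it shows that the guard
$x+y\le1$ is recognisable. Proposition~\ref{prop:semialg} and
Lemma~\ref{lem:wrap} give undecidability. If there is none, then $P$
holds at all rational valuations. In an ordinary timed automaton every
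reachable location is reachable with rational delays. So deleting all
occurrences of $P$ does not change the answer.
\end{proof}

\section{Conclusion}

Among polynomial guards, updates and flows, the only additions to timed
automata that preserve decidability are those expressible by
disequalities and bounded interpolation. When guards can be negated, no
new o-minimal guard can be added at all.

Several finer questions remain. We have not tried to minimise the number
of clocks in the undecidability proofs, nor to determine the complexity
of reachability for each individual disequality. Without diagonal guards
more updates become decidable~\cite{BDFP04}, and we do not know whether
that setting has a comparable classification. Periodic guards, which are
not o-minimal, also lie outside our results.

\appendix

\subsection{Complexity Bounds in Theorem~\ref{thm:diseq}}
\label{app:complexity}

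We use the class \textsc{Ackermann} as defined in~\cite{Schmitz16}.

\emph{Upper bound.} Let $\delta\ge1$ bound the degrees of the
disequalities. In Section~\ref{sec:backward}, the members of
$G^t_{\ell,r}$ have degree at most $t\delta$. For each $t$ before
termination, choose $\ell_t,r_t$ and a member of $G^{t+1}_{\ell_t,r_t}$
outside $I^t_{\ell_t,r_t}$. Reduce it by a Gr\"obner basis of
$I^t_{\ell_t,r_t}$, for a fixed degree-compatible monomial order. Let
$m_t$ be the leading monomial of the remainder. It has degree at most
$(t+1)\delta$. It is a leading monomial of $I^{t+1}_{\ell_t,r_t}$, and no
leading monomial of $I^t_{\ell_t,r_t}$ divides it.

So if $t<t'$ and $(\ell_t,r_t)=(\ell_{t'},r_{t'})$, then $m_t$ does not
divide $m_{t'}$. We thus have a linearly controlled bad sequence in a
disjoint union of exponentially many copies of $\N^n$. By~\cite{FFSS11},
its length is bounded by an Ackermannian function of the input size. The
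running time of the algorithm is elementary in this length and the input
size.

\emph{Lower bound.} Control-state reachability is Ackermann-hard for
machines whose counters range over $\N$ and support increments,
decrements and resets~\cite{Sch10}. By monotonicity, the answer does not
change if counters may also decrease spontaneously.

Store a counter value $c$ as the difference $x-y$ of two clocks. To reset
the counter, reset both clocks. For the other operations, reset a fresh
clock $z$ and repeat the following any number of times, with no other
delays: check $x\ne y+z$, then wait exactly one time unit. During $j$
repetitions the checks occur at $z=0,\dots,j-1$. Hence precisely the
values $j\le c$ are possible.

For an increment, wait one further time unit. For a decrement, make one
further check, which forces $j\le c-1$. Then reset a fresh clock $z'$.
The difference $z-z'$ is a natural number that is at most the correct new
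value and can equal it. A second use of the loop, with the roles of the
clocks exchanged, moves this number back to $x-y$, again with possible
loss. The resulting automaton simulates the machine with losses.

\subsection{Proof of Lemma~\ref{lem:wrap}}\label{app:wrap}

Since $-\Gamma$ is hard, it suffices to simulate programs whose
assertions have the form $(r_0-r_1,\dots,r_0-r_n)\in R$ with
$R\in\Gamma$. Let the registers range over $[-B,B]$. One clock divides
time into rounds of length $T=2B+2$. The \emph{phase} of a register $r$
is $r+B+1\in[1,T-1]$.

We represent $r$ by a clock $x_r$ that was reset at the phase of $r$ in
the preceding round. Thus $x_r=T$ holds exactly at that phase of the
current round. An initial round resets every $x_r$ at phase $B+1$. To
keep the value of $r$ through a round, reset $x_r$ when it equals $T$. To
guess a new value, reset $x_r$ at an arbitrary phase in $[1,T-1]$
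instead. The control ensures that each $x_r$ is reset exactly once in
such a round. At the start of a round we have $x_r=B+1-r$, so difference
constraints on the registers can be checked at that moment.

It remains to assert $(v,d,w)\in R$, where $v_i=r_0-a_i$, $d=r_0-b$ and
$w_j=r_0-c_j$ for registers $r_0,a_i,b,c_j$. We use a round in which no
$x_r$ is reset. The automaton resets a fresh clock $y_i$ when
$x_{a_i}=T$, for each $i$. After these resets, when $x_b=T$, it starts
$R$ with inputs $y_i$ and fresh outputs $z_j$. Immediately after the
action it checks
\[ x_{r_0}=T\quad\text{and}\quad x_{c_j}-z_j=T\ \text{ for all }j. \]
The checks force the duration to be $r_0-b$, the inputs to be $r_0-a_i$,
and the outputs to be $r_0-c_j$. So success implies $(v,d,w)\in R$.
Conversely, if $(v,d,w)\in R$, then $v_i\ge d\ge0$ gives
$a_i\le b\le r_0$, and the events can occur in the required order. In the
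next round each $x_r$ is reset on reaching $2T$, which restores the
representation. The number of clocks depends only on $\Gamma$ and the
number of registers.

\subsection{Proof of Lemma~\ref{lem:generic}}\label{app:generic}

For every finite union $H$ of walls, $X\setminus H$ is non-empty. Choose
$H$ so that $k=\dim(X\setminus H)$ is minimal. We have $k<n$. For fixed
$i\neq j$, only finitely many hyperplanes $x_i-x_j=q$ with $q\in\R$ meet
$X\setminus H$ in dimension $k$. Indeed, otherwise an interval of values
of $q$ would have this property, and the dimension would exceed $k$. Add
to $H$ all walls among these hyperplanes. By minimality $X\setminus H$
still has dimension $k$, and now every wall meets it in smaller
dimension.

Take a $C^1$ cell decomposition of $\R^n$ compatible with $X$, $H$ and
$S$. Let $M\subseteq X\setminus H$ be a cell of dimension $k$. For every
cell $D$ we have $\dim(\cl(D)\setminus D)<\dim D$. So some point $p\in M$
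lies in the closure of no other cell of dimension at most $k$. A small
box $U$ around $p$ misses all those cells and also the closed set $H$.
Hence $X\cap U=M\cap U$.

After permuting coordinates, $M$ is the graph of a $C^1$ map $f$ on an
open subset of $\R^k$. Write $U=U_1\times U_2$, and shrink $U_1$ so that
$f$ is defined on $U_1$ and maps it into $U_2$. If a component of $f$
were trivial on $U_1$, then a wall would meet $X\setminus H$ in dimension
$k$. This proves the first item. The second holds because $M$ is a cell.
If $k=n-1$, then $U\setminus X$ is covered by pairwise disjoint open
cells. Each of its two components therefore lies in a single cell, which
proves the third item.

\subsection{Proof of Theorem~\ref{thm:main}(3)}\label{app:decide}

Condition (T2) is unchanged if $K$ ranges over the reals. It is then a
first-order sentence about the real field, and so is decidable.

For (T1) we decide, by recursion on $n$, whether a closed semialgebraic
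set $C\subseteq\R^n$ is zonal. Every subset of $\R^0$ is zonal. If $C$ is
zonal, then $\partial C$ is covered by finitely many walls. Given such a
cover, $C$ is zonal if and only if its intersection with each of these
walls is zonal, as in the proof of Proposition~\ref{prop:barrier}. So it
suffices to find a cover or to show that there is none.

Start with $X=\partial C$. While $X$ is non-empty, compute its dimension
$k$ and the finitely many hyperplanes $x_i-x_j=q$ that meet it in
dimension $k$. The numbers $q$ are algebraic, and we can test them for
rationality. Remove from $X$ those hyperplanes for which $q$ is rational.
If the dimension does not drop, then every wall meets the remaining set
in smaller dimension, and no finite cover exists. Otherwise continue. The
procedure stops after at most $n$ iterations.

\end{document}
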